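\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
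\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}
\title[Sections with few zeros]{Sections with few zeros on curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{Statement of results}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $K$, and let $\cL$ be an ample line bundle on $C$. How few distinct zeros can a nonzero section of a positive power of $\cL$ have? Over $\overline{\F}_p$ the answer is one, because $\Pic^0(C)$ is a torsion group. Koll\'ar conjectured that over every other $K$, and for most $\cL$, there are always at least $g$ zeros \cite[Conjecture 16]{Ko}.

He also stated a stronger form \cite[Conjecture 17]{Ko}. Let $Z_1,\dots,Z_s$ be subvarieties of an abelian variety $A$, with $\sum\dim Z_i<\dim A$. Then most $b\in A(K)$ should satisfy no relation
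\[
m_0b=m_1z_1+\dots+m_sz_s,\qquad m_i\in\Z,\quad m_0\ne0,\quad z_i\in Z_i(K).\tag{$\dagger$}
\]
The meaning of ``most'' is left open there. The points which satisfy such a relation fill countably many proper subvarieties, so both conjectures are clear when $K$ is uncountable. For countable $K$, Koll\'ar proves the analogue for nodal rational curves and gives some special examples. For smooth curves in characteristic $p$ we know of no earlier general result, even on the existence of a single such $\cL$.

We prove both conjectures in characteristic $p$, with the exception of one case. {\bf[1]}: Suppose $K$ has transcendence degree at least $2$ over $\F_p$. Then for all $C$, $A$ and $Z_i$, the required line bundles (of any given positive degree) and the required points $b$ exist and are Zariski dense. {\bf[2]}: Suppose $K=\overline{\F_p(t)}$. Then the same holds if $A$, or the Jacobian of $C$, is isogenous to an abelian variety defined over $\overline{\F}_p$. {\bf[3]}: Suppose $A$ and the $Z_i$ are defined over $\overline{\F}_p$. Then a curve in $A$, given in \'etale coordinates by general polynomials of large degree, has no nonzero multiple contained in any of the varieties $m_1Z_1+\dots+m_sZ_s$.

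The first two results are deduced from the third. In all three, $\prod Z_i$ may be replaced by any closed subset of $A^s$ of dimension less than $\dim A$. The case we do not settle is that in which $K=\overline{\F_p(t)}$ and $A$ is not isogenous to a constant abelian variety. We do not treat characteristic zero.

A relation $(\dagger)$ is an unlikely intersection. In characteristic zero these are governed by the Zilber--Pink conjecture, whose abelian case has been announced in \cite{OA}. In characteristic $p$ that statement is false, as the graphs of the powers of Frobenius show (cf.\ \cite{MS}). Our method is to differentiate $(\dagger)$. The difficulty is that $m_0$ may be divisible by a high power of $p$, and the $z_i$ may be highly inseparable. Then no fixed number of derivatives of the $z_i$ will detect $b$. We show in \S\ref{filtration-section} that any loss of this kind forces a corresponding gain in transcendence degree.

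\head{Notation and conventions}

We fix a prime $p$ and put $F=\overline{\F}_p$. Subvarieties are closed, reduced and irreducible.

Let $P\subset L$ be algebraically closed fields of characteristic $p$, let $B$ be an abelian variety over $P$, and let $x\in B(L)$. We write $\loc(x/P)$ for the smallest subvariety over $P$ containing $x$, and $\td(x/P)$ for its dimension. For a subvariety $X\subset B$, we let $\langle X\rangle$ be the smallest abelian subvariety having a coset which contains $X$, and we say that $X$ {\it generates\/} it. The sum of sufficiently many copies of $X$ is a coset of $\langle X\rangle$.

We use the basic theory of abelian varieties \cite{Mu} without comment. We also use Chow's theorem that no new homomorphisms or abelian subvarieties appear on passing from $P$ to $L$ (see \cite{Co}).

Formal groups are smooth, commutative and finite-dimensional, and $\hat B$ is the formal group of $B$. The space $\Dist(X,x)$ of distributions is the continuous dual of $\hat{\mathcal O}_{X,x}$. For a formal group $Q$, the space $\Dist(Q)$ is an algebra under convolution.

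\section{Subvarieties and formal subgroups}

We need an inequality of the kind proved by Ax \cite{Ax} in characteristic zero. Kowalski \cite{Kw} has obtained versions in characteristic $p$ under additional hypotheses. We give a full proof of the form that we use. The idea of showing that the germs of a subvariety, translated to the origin, are constant is familiar from the work of Abramovich--Voloch \cite{AV} and Pillay--Ziegler \cite{PZ} on the Mordell--Lang conjecture.

\begin{definition}\label{expansion}
Let $L$ be an algebraically closed field of characteristic $p$. An {\it expansion\/} of $L$ is a ring homomorphism
\[
\theta:L\to\textstyle\bigcup_m L[[\tau^{1/p^m}]]
\]
such that $\theta(a)$ has constant term $a$ for every $a$. Its {\it constants\/} are the elements with $\theta(a)=a$.
\end{definition}

The constants form an algebraically closed field. Indeed, if $a$ is algebraic over them, then $\theta(a)$ is a root of the same polynomial, so it lies in $L$ and equals $a$. If $L$ is algebraic over a subfield $L_0$, then any homomorphism $L_0\to L[[\tau]]$ lifting the inclusion extends to an expansion, by Hensel's lemma and extraction of $p$-th roots.

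Let $\psi:\hat B\to Q$ be a homomorphism of formal groups, let $X\subset B$ be a subvariety, and let $x\in X(L)$. The rule $x'\mapsto\psi(x'-x)$ maps the completion of $X_L$ at $x$ to $Q_L$. We denote the fiber of this map over $0$ by $Y_\psi(X,x)$.

\begin{theorem}\label{ax}
Let $\theta$ be an expansion of $L$, with field of constants $\Omega$. Let $B$ be an abelian variety and $\psi:\hat B\to Q$ a homomorphism of formal groups, both over $\Omega$. Suppose $x\in B(L)$ satisfies $\psi(\theta x-x)=0$. Put $X=\loc(x/\Omega)$ and $G=\langle X\rangle$. Then
\[
\dim X-\dim Y_\psi(X,x)\ \ge\ \dim G-\dim(\hat G\cap\Ker\psi).
\]
\end{theorem}

\begin{proof}
Let $\Omega[[y]]$ be the coordinate ring of $Q$, and write $\oplus$ for its group law. Let $\xi$ be a generic point of $X$ over $\Omega$, with values in some field $L'$. For the map $x'\mapsto\psi(x'-\xi)$, let $I(\xi)\subset L'[[y]]$ be the kernel on functions, and let $D(\xi)\subset\Dist(Q)\otimes L'$ be the image on distributions. Each is the annihilator of the other. Both $D(\xi)$ and $Y_\psi(X,\xi)$ come from fixed objects over $\Omega(X)$, by extension of scalars along $\xi:\Omega(X)\to L'$. In particular $\delta=\dim Y_\psi(X,\xi)$ does not depend on $\xi$.

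Let $d=\dim X$. Since $X$ is smooth at $x$, \'etale coordinates give a parametrization $x(w)$ of its completion there, with $w=(w_1,\dots,w_d)$. Put $\Psi(w)=\psi(x(w)-x)$.

Let $R$ be a power series ring over $L$, and let $a$ be a $d$-tuple in its maximal ideal. The point $\xi=x(a)$ specializes to $x$, so it is a generic point of $X$ with values in $\Frac R$. The completion at $\xi$ is parametrized by $x(a+w)$, and
\[
\Psi(a)\oplus\psi(x(a+w)-\xi)=\Psi(a+w).\tag{$*$}
\]
Consequently
\[
f\in I(x)\ \Longrightarrow\ f(\Psi(a)\oplus y)\in I(\xi).\tag{$**$}
\]

\head{Step 1. The ring $L[[y]]/I(x)$ has dimension at most $d-\delta$}

After a linear change of the $w_i$, the ring $L[[w]]/(\Psi,w_1,\dots,w_\delta)$ is artinian. Then the map $L[[y]]\to L[[w]]/(w_1,\dots,w_\delta)$ is finite. If $I'$ is its kernel, we have $\dim L[[y]]/I'=d-\delta$. It suffices to prove that $I'\subset I(x)$.

Put $R_1=L[[w,w']]/(\Psi(w')-\Psi(w))$ and $\mathfrak p=(w'-w)$. Then $R_1/\mathfrak p=L[[w]]$. By $(*)$, the completion of $(R_1)_{\mathfrak p}$ is the coordinate ring of $Y_\psi(X,x(w))$, so it has dimension $\delta$. Hence $\dim R_1\ge d+\delta$, and $R_2=R_1/(w_1',\dots,w_\delta')$ has dimension at least $d$. Since $R_2/(w)$ is artinian, $R_2$ is finite over $L[[w]]$. It follows that $L[[w]]\to R_2$ is injective. For $f\in I'$ we have $f(\Psi(w))=f(\Psi(w'))=0$ in $R_2$, and so $f\in I(x)$.

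\head{Step 2. The space $D(x)$ is defined over $\Omega$}

The point $\theta x$ has the form $x(a)$, with $R=L[[\tau^{1/p^m}]]$ for some $m$. By hypothesis $\Psi(a)=0$. So $(**)$ gives $I(x)\subset I(\theta x)$, that is,
\[
D(\theta x)\subset D(x)\otimes_L\Frac R.
\]
Intersect both sides with the finite-dimensional space of distributions of order at most $n$. The two intersections come from the same subspace over $\Omega(X)$, by way of $\theta x$ and of $x$. They have the same dimension, and hence are equal. The corresponding $L$-point of a Grassmannian is therefore fixed by $\theta$, so it is an $\Omega$-point.

This holds for all $n$. Thus there is a subspace $D\subset\Dist(Q)$ with $D(\xi)=D\otimes L'$ for every generic point $\xi$. Let $I\subset\Omega[[y]]$ be its annihilator. The rings $\Omega[[y]]/I$ and $L[[y]]/I(x)$ have the same Hilbert function, so $\dim\Omega[[y]]/I\le d-\delta$.

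\head{Step 3. The space $D$ is closed under convolution}

Let $f\in I$ and $\lambda\in D$. Let $f_\lambda(y')\in\Omega[[y']]$ be the result of applying $\lambda$ to $f(y'\oplus y)$ in the variable $y$. Apply $(**)$ to the point $\xi=x(w)$. Since $\lambda\in D(\xi)$, we get $f_\lambda(\Psi(w))=0$. Hence $f_\lambda\in I$, and $(\lambda'\lambda)(f)=\lambda'(f_\lambda)=0$ for all $\lambda'\in D$. Thus $\lambda'\lambda\in D$.

\head{Step 4. Conclusion}

Choose $N$ so that the sum map carries $X^N$ onto a coset of $G$. This map is flat at a generic point $(\xi_1,\dots,\xi_N)$. It is therefore injective on the completed local rings there, and surjective on distributions. It follows that $\psi$ maps $\Dist(\hat G)$ into the span of the $N$-fold products of elements of $D$, and so into $D$.

Thus $\psi$ induces a local homomorphism $\Omega[[y]]/I\to\hat{\mathcal O}_{G,0}$, whose closed fiber is $\hat G\cap\Ker\psi$. Hence $\dim G\le(d-\delta)+\dim(\hat G\cap\Ker\psi)$.
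\end{proof}

\section{Sums of subvarieties}

In this section $B$ is an abelian variety over an algebraically closed field $P$ of characteristic $p$. We show that a sum of subvarieties has the expected dimension unless its stabilizer is infinite. In characteristic zero, results of this type are due to Barth \cite{Ba} and Debarre \cite{De}, whose arguments use tangent spaces. We recall that Debarre and Moonen have treated Barth's theorem in characteristic $p$ by means of perverse sheaves. Here we deduce what we need from \pref{ax}.

For $n\in\Z$, define $\phi_n:B\times B\to B$ by $\phi_n(x_1,x_2)=x_1+nx_2$.

\begin{lemma}\label{scaling}
Let $X_1,X_2\subset B$ be subvarieties. Then $\dim(X_1+nX_2)=\dim(X_1+X_2)$ for every integer $n\ne0$.
\end{lemma}

\begin{proof}
Let $H$ be a symmetric ample divisor class on $B$, and let $H_2$ be its pullback by the second projection. Put $Z=X_1\times X_2$ and $d=\dim Z$. The classes $\phi_n^*H$ and $H_2$ are nef, and their sum is ample. So $\dim\phi_n(Z)$ is the largest $j$ for which
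\[
(\phi_n^*H)^j\cdot H_2^{d-j}\cdot Z\ne0.
\]
Let $\mu=1\times[n]$. Then $\phi_n=\phi_1\mu$ and $\mu^*H_2=n^2H_2$. Since $[n]^*$ is multiplication by $n^i$ on $H^i(B,\Q_\ell)$, the cycles $\mu_*Z$ and $n^{2\dim X_2}Z$ have the same cohomology class. By the projection formula, the displayed number is a nonzero multiple of the corresponding number for $n=1$.
\end{proof}

\begin{theorem}\label{sums}
Let $X_1,\dots,X_m\subset B$ be subvarieties. If $\sum X_i$ has finite stabilizer, then $\dim\sum X_i=\sum\dim X_i$.
\end{theorem}

\begin{proof}
The partial sums also have finite stabilizers, so we may take $m=2$. Put $Z=X_1\times X_2$, and suppose that $\dim\phi_1(Z)<\dim Z$. Let $L$ be an algebraic closure of $P(Z)$, and let $x\in Z(L)$ be the generic point.

The ring $\Z_p$ acts on $\hat B$, so $\phi_\alpha:\hat B\times\hat B\to\hat B$ makes sense for $\alpha\in\Z_p$. Fix an $\alpha$ which is transcendental over $\Q$. For a subvariety $X$ through $x$, abbreviate $Y_{\phi_a}(X,x)$ to $Y_a(X)$. Then
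\[
\dim Y_n(X)\le\dim Y_\alpha(X)\quad\text{for all integers $n$ close enough to $\alpha$.}\tag{$\diamondsuit$}
\]
To see this, adjoin $\dim Y_\alpha(X)$ functions to the equations of $Y_\alpha(X)$, so as to get an ideal containing a power $\mathfrak m^N$ of the maximal ideal. If $n$ is close to $\alpha$, the equations of $Y_n(X)$ agree with those of $Y_\alpha(X)$ modulo $\mathfrak m^{N+1}$. Now use Nakayama's lemma.

By \pref{scaling}, $\dim Y_n(Z)>0$ for all $n\ne0$. Hence $\dim Y_\alpha(Z)>0$, and $Y_\alpha(Z)$ contains a nonconstant arc. The arc is a $P$-homomorphism $P(Z)\to L[[\tau]]$ lifting the inclusion. Extend it to an expansion $\theta$ of $L$, with constants $\Omega$. Put $X=\loc(x/\Omega)$ and $G=\langle X\rangle$. Since $\theta x\ne x$, we have $G\ne0$.

Let $c$ be the minimum of $\dim(G\cap\Ker\phi_n)$ for $n\in\Z$, attained at $n_0$. We claim that $\dim(\hat G\cap\Ker\phi_\alpha)\le c$. Choose an abelian subvariety $G'\subset G$ of codimension $c$, and a homomorphism $h:B\to G'$, such that $h\phi_{n_0}|_{G'}$ is an isogeny. The determinant of multiplication by $h\phi_a|_{G'}$ on $\End(G')\otimes\Q_p$ is a polynomial in $a$ with rational coefficients. It is nonzero at $n_0$, and hence at $\alpha$. So $h\phi_\alpha|_{G'}$ divides a power of $p$ in $\End(G')\otimes\Z_p$, and $\hat G'\cap\Ker\phi_\alpha$ is finite. As $\hat G'$ is cut out in $\hat G$ by $c$ equations, the claim follows.

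Now take an integer $n\ne0$ close to $\alpha$. We may assume that $G_n=\phi_n(G)$ is nonzero, since this fails for at most one $n$. By $(\diamondsuit)$, \pref{ax} and the claim,
\[
\dim\phi_n(X)\ \ge\ \dim X-\dim Y_\alpha(X)\ \ge\ \dim G-c\ \ge\ \dim G_n.
\]
Therefore $\phi_n(X)$ is the whole coset $\phi_n(x)+G_n$. But $\phi_n(x)$ is a generic point of $X_1+nX_2$ over $P$, and $G_n$ is defined over $P$. Hence $G_n$ stabilizes $X_1+nX_2$. Using \pref{scaling} twice, we get
\begin{align*}
\dim(G_n+X_1+X_2)&=\dim(G_n+X_1+nX_2)\\
&=\dim(X_1+nX_2)=\dim(X_1+X_2).
\end{align*}
So $G_n$ stabilizes $X_1+X_2$, which is a contradiction.
\end{proof}

\begin{corollary}\label{independent}
Let $P\subset\Omega\subset L$ be algebraically closed fields. Let $B_1,\dots,B_m$ be abelian varieties over $P$, and let $x=(x_1,\dots,x_m)$, with $x_i\in B_i(L)$. Assume that $\td(x/P)=\sum\td(x_i/P)$, and that $\loc(x_i/\Omega)$ generates $B_i$ for each $i$. Put $G=\langle\loc(x/\Omega)\rangle$. Then
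\[
\td(x/P)\ \ge\ \td(x/\Omega)+\textstyle\sum\dim B_i-\dim G.
\]
\end{corollary}

\begin{proof}
Put $B=(\prod B_i)/G$. The image $\bar x$ of $x$ in $B$ is an $\Omega$-point, so $\td(x/P)\ge\td(x/\Omega)+\td(\bar x/P)$. We must show that $\loc(\bar x/P)=B$.

Let $B'$ be the quotient of $B$ by the largest abelian subvariety stabilizing $\loc(\bar x/P)$. Let $x_i'$ be the image of $x_i$ under the natural map $B_i\to B'$. The $x_i'$ are independent over $P$, and the locus of their sum has finite stabilizer. By \pref{sums}, each $x_i'$ is algebraic over $P(\sum x_i')$, which is contained in $\Omega$. So $B_i\to B'$ is constant on $\loc(x_i/\Omega)$, and hence is zero. Therefore $B'=0$.
\end{proof}

\section{The filtration by inseparability}\label{filtration-section}

Let $k$ be a separable closure of $F(t)$, and let $\bar k$ be its algebraic closure. Let $A$ be an abelian variety over $F$. Choose $q$ so that $A$ and all its endomorphisms are defined over $\F_q$. The algebra $E=\End(A)\otimes\Q$ is semisimple. The Frobenius endomorphism $\pi$ is a central unit in it, and by Weil's theorem its eigenvalues have absolute value $\sqrt q$.

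We will study a sequence of points of $A^s(\bar k)$ by passing to an ultrapower. The goal is \pref{key}. First we set up the language.

Fix a nonprincipal ultrafilter on the positive integers $\nu$; the words ``almost all $\nu$'' refer to it. Let $\bK$, $\bF$ and $\bZ$ be the ultrapowers of $\bar k$, $F$ and $\Z$. The group $\Sigma=\bZ/\Z$ is a totally ordered $\Q$-vector space. For $e=(e_\nu)\in\bZ$, let $\bk_e\subset\bK$ be the ultraproduct of the fields $k^{q^{e_\nu}}$. If $\gamma\in\Sigma$ is the class of $e$, put
\[
\bK_{\ge\gamma}=\bigcup_{m\in\Z}\bk_{e+m},\qquad
\bK_{>\gamma}=\bigcap_{m\in\Z}\bk_{e+m}.
\]
These fields are algebraically closed. The fields $k^{q^m}$, $m\in\Z$, have union $\bar k$ and intersection $F$. Hence each element of $\bK-\bF$ lies in $\bK_{\ge\gamma}-\bK_{>\gamma}$ for exactly one $\gamma$.

Call an abelian variety over $F$ {\it admissible\/} if it is isogenous to an abelian subvariety of a power of $A$. The functor $B\mapsto\Hom(B,A)\otimes\Q$ is an anti-equivalence from admissible varieties, up to isogeny, to finitely generated $E$-modules. We define the {\it rank\/} of the module attached to $B$ to be $\dim B$. It is additive in exact sequences.

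The group $M=A(\bK)/A(\bF)$ is an $E$-module. For $B$ admissible and $x\in B(\bK)$, let $U(x)\subset M$ be the submodule generated by the points $f(x)$, $f\in\Hom(B,A)$. For $x\in B(\bar k)$, define $U(x)\subset A(\bar k)/A(F)$ in the same way.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item Let $P$ be algebraically closed, with $\bF\subset P\subset\bK$. The image of $U(x)$ in $A(\bK)/A(P)$ has rank $\dim\langle\loc(x/P)\rangle$. Likewise $\rk U(x)=\dim\langle\loc(x/F)\rangle$ for $x\in B(\bar k)$.
\item Every finitely generated submodule $U\subset M$ equals $U(x)$ for some $x\in B(\bK)$, with $B$ admissible of dimension $\rk U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $f(x)\in A(P)$ if and only if $f$ kills $G=\langle\loc(x/P)\rangle$. So the image is isomorphic to $\Hom(G,A)\otimes\Q$. (2) Let $x\in A^m(\bK)$ represent a list of generators, and put $B=\langle\loc(x/\bF)\rangle$. Subtract an $\bF$-point from $x$ to move it into $B$.
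\end{proof}

For a submodule $U\subset M$ and a field $P$ as above, let $P(U)$ be the smallest algebraically closed field containing $P$ over which the representatives of the elements of $U$ are defined. Let $\td(U/P)$ be its transcendence degree over $P$, and put $\rho(U)=\td(U/\bF)$. Thus $\td(U(x)/P)=\td(x/P)$.

Let $U_{\ge\gamma}$ and $U_{>\gamma}$ consist of the elements of $U$ defined over $\bK_{\ge\gamma}$ and $\bK_{>\gamma}$. Put $\gr_\gamma U=U_{\ge\gamma}/U_{>\gamma}$. The $\gamma$ with $\gr_\gamma U\ne0$ are the {\it levels\/} of $U$. A finitely generated $U$ has finitely many levels, and $\rk U=\sum_\gamma\rk\gr_\gamma U$.

For $e\in\bZ$, the rule $(a_\nu)\mapsto(a_\nu^{q^{e_\nu}})$ is an automorphism $\Fr^e$ of $\bK$ which preserves $\bF$. It acts $E$-linearly on $M$, by $\pi^{e_\nu}$ in the $\nu$-th place. So $\Fr^eU$ depends only on the class $\gamma$ of $e$, and we denote it by $U^\gamma$. Passing from $U$ to $U^\gamma$ preserves $\rho$ and rank, and adds $\gamma$ to the levels. For $S\subset\Sigma$, put $U^S=\sum_{\gamma\in S}U^\gamma$.

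We will average over subsets of $\Sigma$ by tiling, as in the entropy theory of amenable groups \cite{OW}. A {\it box\/} is a set of the form
\[
\{a_1\gamma_1+\dots+a_l\gamma_l: a_i\in\Z,\ 0\le a_i<N_i\},
\]
where the $\gamma_i$ are linearly independent and the $N_i$ are positive integers.

\begin{lemma}\label{boxes}
Let $S$ be a box, let $\Lambda\subset\Sigma$ be finite, and let $\epsilon>0$. There is a box $S'$ which is a disjoint union of translates $c+S$, $c\in T$, such that $c+\Lambda\subset S'$ for at least $(1-\epsilon)|T|$ elements $c$ of $T$. In particular, there are boxes $S'$ with $|S'+\Lambda|\le(1+\epsilon)|S'|$.
\end{lemma}

\begin{proof}
Adjoin further $\gamma_i$, with $N_i=1$, until $\Lambda$ lies in their $\Q$-span. Choose $m$ with $\Lambda\subset\sum\Z\gamma_i/m$. For a positive integer $J$, let $S'$ consist of the sums $\sum a_i\gamma_i/m$ with $0\le a_i<mN_iJ$. Let $T$ consist of those with $a_i=a_i'+mN_ia_i''$, where $0\le a_i'<m$ and $0\le a_i''<J$. The translates $c+S$ partition $S'$. We have $c+\Lambda\subset S'$ unless some $a_i''$ is within a bounded distance of $0$ or $J$, so a large $J$ will do. For the last assertion, take $S=\{0\}$ and decrease $\epsilon$.
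\end{proof}

\begin{proposition}\label{key}
Let $z=(z_\nu)\in A^s(\bK)$, and let $r$ be the value of $\rk U(z_\nu)$ for almost all $\nu$. Put $\Omega=\bK_{>0}$. Then there exist an admissible $B$ and a point $u=(u_\nu)\in B(\bk_0)$ such that:
\begin{enumerate}
\item $U(u_\nu)\subset U(z_\nu)$ for almost all $\nu$;
\item $\loc(u/\Omega)$ generates $B$;
\item $\td(z/\bF)\ge\td(u/\Omega)+r-\dim B$.
\end{enumerate}
\end{proposition}

The point $u$ is the part of $z$ which derivatives can detect, after adjustment by powers of Frobenius. By (3), any rank which is missing from $u$ reappears as transcendence degree.

\begin{proof}
Put $U_0=U(z)$, $M_0=U_0^\Sigma$ and $d=\rho(U_0)=\td(z/\bF)$.

\head{Step 1. Construction of $u$}

A finitely generated $U'\subset M_0$ lies in $U_0^\Lambda$ for some finite $\Lambda$. For any box $S$, the module $(U')^S$ has graded pieces of rank at least $\rk\gr_0U'$ at all $\gamma\in S$. Hence
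\[
|S|\rk\gr_0U'\ \le\ \rk(U')^S\ \le\ |S+\Lambda|\rk U_0.
\]
By \pref{boxes}, $\rk\gr_0U'\le\rk U_0$. Therefore $\gr_0M_0$ has finite rank, say $r'$.

Choose a submodule of $(M_0)_{\ge0}$ which maps isomorphically onto $\gr_0M_0$. By \pref{dictionary}, it is $U(u)$ for some $u\in B(\bK_{\ge0})$ with $\dim B=r'$, and (2) holds. After multiplying $u$ by a power of $p$, we have $u\in B(\bk_0)$. Statement (1) holds because $U(u)\subset M_0$ and each $U(z_\nu)$ is stable under $\pi^{\pm1}$.

Put $\delta=\td(u/\Omega)$ and $U=U_0+U(u)$. Since $M_0$ is stable under every $\Fr^e$, each $\gr_\gamma M_0$ has rank $r'$ and equals $\gr_\gamma U^\gamma$. Moreover, any submodule of $(M_0)_{\ge\gamma}$ which maps onto $\gr_\gamma M_0$ has transcendence degree $\delta$ over $\bK_{>\gamma}$. It remains to prove that $d\ge\delta+r-r'$.

\head{Step 2. For every finite $S\subset\Sigma$ we have $\rk U^S\ge r|S|$}

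Write $E^s$ as a direct sum of simple modules. For each $\nu$, some partial sum maps isomorphically onto $U(z_\nu)$ under $f\mapsto f(z_\nu)$. One partial sum $R$, of rank $r$, does so for almost all $\nu$. Choose a representative $e(\gamma)\in\bZ$ for each $\gamma\in S$. We claim that the map
\[
\textstyle\bigoplus_{\gamma\in S}R\to U^S,\qquad (f_\gamma)\mapsto\sum_\gamma\Fr^{e(\gamma)}f_\gamma(z),
\]
is injective. An element of the kernel satisfies $\sum_\gamma\pi^{e(\gamma)_\nu}f_\gamma=0$ in $R$, for almost all $\nu$. There is a norm on $R\otimes\mathbb C$ which $\pi$ multiplies by $\sqrt q$. For $\gamma>\gamma'$, the differences $e(\gamma)_\nu-e(\gamma')_\nu$ tend to infinity along the ultrafilter. So if some $f_\gamma$ were nonzero, the term with the largest such $\gamma$ would have greater norm than the sum of the others. This proves the claim.

\head{Step 3. Nearly independent translates}

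Let $d_0$ be the infimum of $\rho(U^S)/|S|$ over all boxes $S$. If $U\subset U_0^\Lambda$, then $\rho(U^S)\le d\,|S+\Lambda|$. So $d_0\le d$ by \pref{boxes}.

Let $0<\epsilon<1$. Choose a box $S$ such that $V=U^S$ has $\rho(V)\le(d_0+\epsilon)|S|$. Apply \pref{boxes} to $S$ and the set of levels of $V$, obtaining $S'$ and $T$. Then $U^{S'}=\sum_{c\in T}V^c$. For $\gamma\in\Sigma$ and $c\in T$, put
\begin{gather*}
P_\gamma=\bF\Bigl(\sum_{c\in T}(V^c)_{>\gamma}\Bigr),\qquad
t_\gamma=\td\Bigl(\sum_{c\in T}(V^c)_{\ge\gamma}\Big/P_\gamma\Bigr),\\
t_{c,\gamma}=\rho\bigl((V^c)_{\ge\gamma}\bigr)-\rho\bigl((V^c)_{>\gamma}\bigr),\qquad
n_{c,\gamma}=\rk\gr_\gamma V^c.
\end{gather*}
Note that $P_\gamma\subset\bK_{>\gamma}$ and $n_{c,\gamma}\le r'$. Sums over $\gamma$ telescope, giving $\sum_\gamma t_\gamma=\rho(U^{S'})$ and $\sum_\gamma t_{c,\gamma}=\rho(V)$. The integers $\epsilon_\gamma=\sum_c t_{c,\gamma}-t_\gamma$ are nonnegative. Since $S'$ is a box,
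\[
\sum_\gamma\epsilon_\gamma=|T|\rho(V)-\rho(U^{S'})\le(d_0+\epsilon)|S'|-d_0|S'|=\epsilon|S'|.
\]

\head{Step 4. The inequality at one level}

Fix $\gamma\in S'$. We show that
\[
t_\gamma\ \ge\ \delta-r'+\sum_{c\in T}n_{c,\gamma}-r'\epsilon_\gamma.\tag{$\ddagger$}
\]
Order $T$ so that its first element $c_0$ satisfies $\gamma\in c_0+S$. Then $V^{c_0}\supset U^\gamma$, so $\gr_\gamma V^{c_0}=\gr_\gamma M_0$.

Adjoin the modules $(V^c)_{\ge\gamma}$ to $P_\gamma$ one at a time. The increases in transcendence degree add up to $t_\gamma$. The increase at $c$ is at most $\td((V^c)_{\ge\gamma}/P_\gamma)$, which is at most $t_{c,\gamma}$. Let $T'$ be the set of $c$ at which the increase equals $\td((V^c)_{\ge\gamma}/P_\gamma)$. Then $c_0\in T'$ and $|T-T'|\le\epsilon_\gamma$. The fields $P_\gamma((V^c)_{\ge\gamma})$, for $c\in T'$, are algebraically independent over $P_\gamma$.

For $c\in T'$, choose a submodule of $(V^c)_{\ge\gamma}$ which maps isomorphically onto $\gr_\gamma V^c$. Write it as $U(x_c)$, with $x_c\in B_c(\bK)$ and $\dim B_c=n_{c,\gamma}$. By \pref{dictionary}, $\loc(x_c/\bK_{>\gamma})$ generates $B_c$. Let $x=(x_c)_{c\in T'}$. Since $c_0\in T'$, the module $U(x)$ maps onto $\gr_\gamma M_0$. So $\loc(x/\bK_{>\gamma})$ has dimension $\delta$, and it generates an abelian variety of dimension $r'$. Now \pref{independent} gives
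\[
t_\gamma\ \ge\ \td(x/P_\gamma)\ \ge\ \delta+\sum_{c\in T'}n_{c,\gamma}-r',
\]
and $(\ddagger)$ follows.

\head{Step 5. Summing over the levels}

For at least $(1-\epsilon)|T|$ values of $c$, all the levels of $V^c$ lie in $S'$. By Step 2,
\[
\sum_{\gamma\in S'}\sum_{c\in T}n_{c,\gamma}\ \ge\ (1-\epsilon)|T|\rk V\ \ge\ (1-\epsilon)r|S'|.
\]
On the other hand, $\sum_{\gamma\in S'}t_\gamma\le|T|\rho(V)\le(d+\epsilon)|S'|$. Sum $(\ddagger)$ over $\gamma\in S'$ and divide by $|S'|$. The result is
\[
d+\epsilon\ \ge\ \delta-r'+(1-\epsilon)r-r'\epsilon.
\]
Let $\epsilon$ tend to $0$.
\end{proof}

\section{Abelian varieties over \texorpdfstring{$\overline{\F}_p$}{the closure of Fp}}

We keep the notation of \S\ref{filtration-section}, and put $g=\dim A$.

The substitution $t\mapsto t+\tau$ extends uniquely to an $F$-homomorphism $\theta_0:k\to k[[\tau]]$ lifting the identity. Write $\theta_0(a)=\sum_j\partial_j(a)\tau^j$, so that the $\partial_j$ are the Hasse derivatives. The kernel of $\partial_1$ is $k^p$. It follows that $\theta_0(a)\equiv a \pmod{\tau^{p^m}}$ if and only if $a\in k^{p^m}$.

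Fix a dense open set $A^\circ\subset A$ and an \'etale map $y=(y_1,\dots,y_g):A^\circ\to\mathbb A^g$.

\begin{definition}
A point $b\in A^\circ(k)$ is {\it $N$-general\/} if the elements $\partial_jy_i(b)$, for $1\le i\le g$ and $0\le j\le N$, satisfy no nonzero polynomial equation over $F$ of degree at most $N$.
\end{definition}

\begin{lemma}\label{general-exists}
Fix $N$, and let $n$ be large. In the space of $g$-tuples $f$ of polynomials in $F[t]$ of degree at most $n$, there is a dense open set of $f$ for which the fiber $y^{-1}(f)$ is nonempty and consists of $N$-general points.
\end{lemma}

\begin{proof}
The points of the fiber are $k$-rational, since $y$ is \'etale. The fiber is nonempty if $f(0)$ lies in the open set $y(A^\circ)$. Its points are $N$-general if the monomials of degree at most $N$ in the $\partial_jf_i$ are linearly independent over $F$, and this is an open condition on $f$.

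To see that the condition can be met, choose finitely many points of $F^{g(N+1)}$ which lie on no common hypersurface of degree at most $N$. By the Chinese remainder theorem, there is an $f$ for which $(\partial_jf_i)$ takes these values at given distinct values of $t$.
\end{proof}

\begin{definition}
Let $A$ be an abelian variety over an algebraically closed field $K$, and let $W\subset A^s$ be closed. A point $b\in A(K)$ {\it depends on\/} $W$ if $m_0b=\sum m_iz_i$ for some $(z_1,\dots,z_s)\in W(K)$ and some integers $m_i$ with $m_0\ne0$. Otherwise $b$ is {\it independent of\/} $W$.
\end{definition}

\begin{theorem}\label{constant}
Let $A$ be an abelian variety of dimension $g$ over $F$. Let $W\subset A^s$ be a closed subset defined over $F$, with $\dim W<g$. Then there is an $N$ such that every $N$-general point is independent of $W_{\bar k}$.
\end{theorem}

\noindent{\bf Geometric version of Theorem \ref{constant}.}
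{\it Let $f:\mathbb A^1\to\mathbb A^g$ be given by general polynomials of large degree over $F$, and let $\Gamma\subset A$ be the closure of a component of $y^{-1}(f(\mathbb A^1))$. Then $m_0\Gamma$ is not contained in the image of $W$ under $z\mapsto\sum m_iz_i$, for any integers $m_i$ with $m_0\ne0$.}

\begin{proof}[Proof (of \ref{constant})]
Suppose not. Then for every $\nu$ there are a $\nu$-general point $b_\nu$ and a point $z_\nu\in W(\bar k)$ with $U(b_\nu)\subset U(z_\nu)$. Put $b=(b_\nu)\in A(\bk_0)$ and $z=(z_\nu)\in W(\bK)$. Let $r$, $B$, $u$ and $\Omega$ be as in \pref{key}. Since $\td(z/\bF)\le\dim W$, we have
\[
\td(u/\Omega)+r-\dim B<g.
\]

The $\partial_j$ act on $\bk_0$ termwise, and define a homomorphism $\bk_0\to\bk_0[[\tau]]$. This extends to an expansion $\theta$ of the perfect closure $L=\bK_{\ge0}$. Its constants are the elements lying in every $\bk_m$, $m\in\Z$, so they form the field $\Omega$.

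\head{Step 1. A formal subgroup}

Put $x=(u,b)$ and $x_\nu=(u_\nu,b_\nu)$. Let $H_\nu\subset B\times A$ be the abelian subvariety generated by $\loc(x_\nu/F)$. For almost all $\nu$ we have $U(x_\nu)\subset U(z_\nu)$, and so $\dim H_\nu\le r$. We may assume that $\dim H_\nu$ does not depend on $\nu$.

Complete the smooth homomorphism $B\times A\to(B\times A)/H_\nu$ at the origin, and choose formal coordinates on the target. This gives a formal group law $Q_\nu$ over $F$, and a homomorphism $\psi_\nu:\hat B\times\hat A\to Q_\nu$ with surjective differential. The image of $x_\nu$ in $(B\times A)/H_\nu$ is an $F$-point, so $\psi_\nu(\theta_0x_\nu-x_\nu)=0$.

Now take ultraproducts, one coefficient at a time. We obtain a formal group law $Q$ over $\bF$, and a homomorphism $\psi:\hat B\times\hat A\to Q$ with surjective differential. They satisfy
\[
\dim\Ker\psi\le r,\qquad\psi(\theta x-x)=0.
\]

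\head{Step 2. An upper bound for the fiber}

Put $X=\loc(x/\Omega)$, $G=\langle X\rangle$ and $Y=Y_\psi(X,x)$. By \pref{key}(2), $G$ projects onto $B$. Since $X$ lies in a coset of $G$, we have $\dim X\le\td(u/\Omega)+\dim G-\dim B$. So \pref{ax} gives
\[
\dim Y\ \le\ \dim X-\dim G+r\ \le\ \td(u/\Omega)+r-\dim B\ <\ g.
\]

\head{Step 3. A lower bound for the fiber}

The objects $X$, $x$ and $\psi$ are defined over a subfield $L_0\subset L$ which is finitely generated over $\bF$. So $Y$ comes from a complete local $L_0$-algebra $(R,\mathfrak m)$ of dimension $\dim Y$. The arc $\theta x$ lies in $Y$, and defines a local $L_0$-homomorphism $R\to L[[\tau]]$. It sends the function $\eta_i=y_i-y_i(b)\in\mathfrak m$ to
\[
\eta_i(\tau)=\sum_{j\ge1}b_{ij}\tau^j,\qquad\text{where } b_{ij}=\partial_jy_i(b).
\]
Since $b_\nu$ is $\nu$-general, the $b_{ij}$ are algebraically independent over $\bF$. As $L_0/\bF$ has finite transcendence degree, there is an $l\ge1$ such that $b_{1l},\dots,b_{gl}$ are algebraically independent over $L_1=L_0(b_{ij}:j<l)$.

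Let $h$ be a nonzero polynomial of degree $n$ in $g$ variables over $L_0$. We claim that $h(\eta(\t))$ has order at most $ln$ in $\tau$. Write $\eta(\tau)=\eta'(\tau)+\tau^l\zeta(\tau)$, where $\eta'$ consists of the terms of degree less than $l$. Consider
\[
h(\eta'(\tau)+\tau^lZ)\in L_1[\tau,Z_1,\dots,Z_g].
\]
Its part of degree $n$ in $Z$ is $\tau^{ln}$ times the leading form of $h$. It is therefore congruent to $\tau^mh_1(Z)$ modulo $\tau^{m+1}$, for some $m\le ln$ and some nonzero $h_1\in L_1[Z]$. Since $h_1(\zeta(0))=h_1(b_{1l},\dots,b_{gl})\ne0$, the claim follows.

Hence $h\mapsto h(\eta)$ embeds the polynomials of degree at most $n$ in $R/\mathfrak m^{ln+1}$. The length of this ring is thus at least $\binom{n+g}{g}$, for every $n$. Therefore $\dim Y\ge g$, which contradicts Step 2.
\end{proof}

The geometric version follows from the theorem and \pref{general-exists}, since a suitable point of $y^{-1}(f)$ is a generic point of $\Gamma$.

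\section{Sections with few zeros}

We now pass to other ground fields. Koll\'ar's conjecture for abelian varieties concerns the case $W=\prod Z_i$ of the next theorem.\footnote{In \cite{Ko} the conclusion is that all the coefficients of a relation vanish. This must be read as $m_0=0$, since a $Z_i$ may contain torsion points.}

\begin{theorem}\label{main}
Let $K$ be an algebraically closed field of characteristic $p$, other than $\overline{\F}_p$. Let $A$ be an abelian variety over $K$, and let $W\subset A^s$ be a closed subset with $\dim W<\dim A$. Assume that at least one of the following holds:
\begin{enumerate}
\item[(i)] $K$ has transcendence degree at least $2$ over $\F_p$;
\item[(ii)] $A$ is isogenous to an abelian variety defined over $\overline{\F}_p$.
\end{enumerate}
Then the points of $A(K)$ which are independent of $W$ are Zariski dense.
\end{theorem}

\noindent{\bf Curve version of Theorem \ref{main}.}
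{\it Let $C$ be a smooth projective curve of genus $g$ over such a field $K$, and assume {\rm(i)} or {\rm(ii)} for its Jacobian. Let $n\ge1$. Then there is a Zariski dense set of $\cL\in\Pic^n(C)$ such that, for every $m\ge1$, every nonzero section of $\cL^m$ has at least $g$ distinct zeros.}

\begin{proof}[Proof (of \ref{main})]
Adding a torsion point does not affect independence, and the torsion points are dense. So it is enough to find one independent point. Put $g=\dim A$.

Assume (i). Choose a smooth finitely generated $F$-algebra $R\subset K$, of dimension at least $2$, such that $A$ extends to an abelian scheme $\mathcal A$ over $R$ and $W$ extends to a closed subscheme $\mathcal W\subset\mathcal A^s$ with fibers of dimension less than $g$. Let $A_0$ and $W_0$ be the fibers over a closed point of $\operatorname{Spec}R$. They are defined over $F$.

Blow up that closed point, and take the generic point of a line in the exceptional divisor. Its local ring has residue field $F(t)$. It is dominated by a valuation ring $\mathcal O$ of $K$ whose residue field is algebraic over $F(t)$. Since $K$ is algebraically closed, $\mathcal O$ is henselian and its residue field is $\bar k$. Reduction is therefore a surjective homomorphism
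\[
A(K)=\mathcal A(\mathcal O)\to A_0(\bar k),
\]
and it carries $W(K)$ into $W_0(\bar k)$. By \pref{general-exists} and \pref{constant}, some point of $A_0(\bar k)$ is independent of $W_0$. All its lifts are independent of $W$.

It remains to treat (ii) when $K=\bar k$. A point is independent of $W$ if its image under an isogeny is independent of the image of $W$. So we may assume that $A$ is defined over $F$, although $W$ need not be. Choose an elliptic curve $A_1$ over $F$, and a point $a\in A_1(K)-A_1(F)$. In $(A\times A_1)^{s+1}$, consider the points
\begin{align*}
&((z_1,0),\dots,(z_s,0),(0,a)),&&z\in W(K),\\
&((z',0),0,\dots,0),&&z'\in A(K).
\end{align*}
Let $W'$ be the smallest closed subset defined over $F$ which contains them. Since $K/F$ has transcendence degree $1$, we have
\[
\dim W'\le\max(\dim W+1,\,g)<\dim(A\times A_1).
\]
By \pref{general-exists} and \pref{constant}, some $(b,a')\in(A\times A_1)(K)$ is independent of $W'$. The second family of points shows that $a'$ is not torsion, so it is a generic point of $A_1$ over $F$. After applying an automorphism of $K/F$, we may assume that $a'=a$. The first family now shows that $b$ is independent of $W$.

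For the curve version, we may assume that $g\ge2$. Fix $c_0\in C(K)$, and embed $C$ in its Jacobian by $c\mapsto[c-c_0]$. Suppose that a nonzero section of $\cL^m$ has divisor $\sum_{i=1}^{g-1}m_ic_i$. Then $b=[\cL(-nc_0)]$ satisfies $mb=\sum m_i[c_i-c_0]$, so $b$ depends on $W=C^{g-1}$. Apply the theorem to this $W$.
\end{proof}

\begin{remark}
The number $g$ is best possible when $g\ge1$. Adding a curve which generates the Jacobian to a proper subvariety raises its dimension. So $m_1C+\dots+m_gC$ is the whole Jacobian whenever all $m_i>0$. Hence every line bundle of degree at least $g$ has a nonzero section with at most $g$ distinct zeros.
\end{remark}

\begin{remark}
Arbitrary homomorphisms may be allowed as coefficients. Let $W$ be a closed subset of any abelian variety $B$ over $K$, with $\dim W<\dim A$. A list of generators of $\Hom(B,A)$ defines a map $B\to A^s$. Apply \pref{main} to the image of $W$. We get points $b$ no nonzero multiple of which lies in $\phi(W)$, for any $\phi\in\Hom(B,A)$.
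\end{remark}

\begin{problem}
Does \pref{main} hold over $\overline{\F_p(t)}$ without hypothesis (ii)? In that case $\theta_0$ moves $A$ itself, so the difference $\theta x-x$ in \pref{ax} has no meaning. Specialization does not help, since every nontrivial valuation of $\overline{\F_p(t)}$ has residue field $\overline{\F}_p$.
\end{problem}

\end{document}
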